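\documentclass[11pt]{amsart}
\usepackage{fullpage, amsmath, amssymb}

\title{On the finite basis problem for graded Lie algebras, Malcev algebras and Lie triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
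\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\bn}{\mathbf n}
\newcommand{\bp}{\mathbf p}

\begin{document}

\begin{abstract}
We solve the graded Specht problem for finite-dimensional Lie algebras over a field of characteristic zero. For every group grading on such an algebra, the graded identities have a finite basis, apart from the trivial identities which specify the support. The same holds in every subvariety, and for identities with a finite group of automorphisms. We deduce that every finite-dimensional Malcev algebra, Lie triple system and Jordan pair has a finite basis of identities.

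These results follow from an ascending chain condition for $T$-spaces. Its proof realizes two kinds of scalar multiplication by substitutions: traces on the semisimple part, and power sums of the weights of the radical.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
We study polynomial identities of Lie algebras equipped with a grading or with a finite group of automorphisms. Through standard embeddings, these control the identities of several other nonassociative structures. Throughout, $k$ is a field of characteristic zero.

We begin with some background. A variety of algebras has the \emph{Specht property} if it and all of its subvarieties can be defined by finitely many identities. Kemer \cite{Kem} proved this property for associative algebras. His theorem was extended to graded associative PI-algebras by Sviridova \cite{Svi} for finite abelian groups, and by Aljadeff and Kanel-Belov \cite{AK} for all finite groups. For Lie algebras, Iltyakov \cite{Ilt} proved that the variety generated by a finite-dimensional algebra has the Specht property. In positive characteristic this is false \cite{VL, Dre1}.

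The corresponding question for graded Lie algebras has so far been answered in particular examples. Giambruno and da Silva Souza \cite{GS} treated the gradings on $\mathfrak{sl}_2$. Martinez Correa and Koshlukov \cite{MK} treated the canonical $\mathbb Z/n$-grading on upper triangular $n\times n$ matrices, and found a counterexample in characteristic two. Martinez Correa and Yasumura \cite{MY} studied the elementary gradings for $n=3$. See \cite{Dre2} for a survey. The graded question is not a formal consequence of the ungraded one, because fewer substitutions are allowed. For instance, an inner derivation is in general no longer an infinitesimal substitution.

Our first main result, Theorem \ref{accthm}, is the ascending chain condition for spaces of polynomials which are closed under substitution and contain the identities of a finite-dimensional Lie algebra with a finite group action. Our second, Theorem \ref{gradedthm}, is the Specht property for every group grading on every finite-dimensional Lie algebra.

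The acting group need not be abelian, and the case of $S_3$ gives our third main result, Theorem \ref{malcevthm}: every finite-dimensional Malcev algebra generates a variety with the Specht property. The same holds for Lie triple systems and Jordan pairs. Certain simple nonassociative algebras were treated in \cite{Ilt0}, but we know of no earlier theorem covering all finite-dimensional Malcev algebras or Lie triple systems.

The proof uses several known ideas. Absorption of traces by alternating polynomials is due to Razmyslov \cite{Raz}. The Artin--Rees lemma is used in finite basis arguments by Belov \cite{Bel}. Our filtration by first occurrences resembles the treatment of ordered surjections by Sam and Snowden \cite{SS}. Power sums appear as leading terms of vector fields in the noetherianity theorem of Feigin, Kanel-Belov and Khoroshkin \cite{FKK}. The steps which let us combine these ideas are Lemma \ref{marklem}, which singles out one variable for each simple factor, and Lemma \ref{deltalem}, which handles the radical.

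We do not settle the Specht problem for arbitrary Lie algebras in characteristic zero \cite[Problem 8.9]{Dre2}. Our argument uses the Levi decomposition, and does not apply to Lie superalgebras.

\subsection{A guide to the reader}
The main results are all stated in this section. In \S\ref{mainsec} we treat identities with automorphisms, and in \S\ref{appsec} we give the applications. In \S\ref{colsec} we state a stronger form of the chain condition, which is the one suited to induction. It is proved in \S\ref{accpfsec}, without using the theorems of Kemer or Iltyakov. The finite basis theorems are deduced in \S\ref{apppfsec}, where Iltyakov's theorem supplies a finitely based ambient variety.

\subsection{Main results on identities with automorphisms}\label{mainsec}
Let $\Gamma$ be a finite group. A \emph{$\Gamma$-algebra} is a Lie algebra on which $\Gamma$ acts by automorphisms. The free $\Gamma$-algebra $F(X)$ on a set $X$ is the free Lie algebra over $k$ on the symbols $\gamma x$, for $\gamma\in\Gamma$ and $x\in X$. We call its elements \emph{polynomials}, and we count $\gamma x$ as having degree one in $x$. Put $F=F(\mathbb X)$ for a fixed countably infinite set $\mathbb X$.

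A \emph{$T$-space} is a subspace of $F$ stable under all $\Gamma$-equivariant endomorphisms. It is a \emph{$T$-ideal} if it is also a $\Gamma$-stable ideal. The identities of a $\Gamma$-algebra $A$ form a $T$-ideal $\Id(A)$.

\begin{theorem}\label{accthm}
Let $A$ be a finite-dimensional $\Gamma$-algebra over $k$. Then the $T$-spaces containing $\Id(A)$ satisfy the ascending chain condition.
\end{theorem}

For associative algebras without a group action, the chain condition on $T$-spaces is due to Shchigolev \cite{Shc}.

\begin{theorem}\label{basisthm}
Let $L$ be a $\Gamma$-algebra whose underlying Lie algebra satisfies all identities of some finite-dimensional Lie algebra. Then every $T$-ideal containing $\Id(L)$, in particular $\Id(L)$ itself, is finitely generated as a $T$-ideal.
\end{theorem}

The hypothesis holds for every Lie algebra of $n\times n$ matrices over a commutative $k$-algebra. No compatibility between the action and the matrix realization is required.

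\subsection{Gradings, Malcev algebras and triple systems}\label{appsec}
Let $L=\bigoplus_{h\in H}L_h$ be a Lie algebra graded by a group $H$. Its \emph{support} is $\Sigma=\{h: L_h\neq0\}$. A \emph{graded identity} is a Lie polynomial in variables $x_i^{(h)}$ which vanishes whenever each $x_i^{(h)}$ is evaluated in $L_h$. We call the identities $x^{(h)}=0$, for $h\notin\Sigma$, \emph{trivial}.

\begin{theorem}\label{gradedthm}
Let $L$ be a finite-dimensional Lie algebra over $k$, graded by an arbitrary group. Then the variety of graded Lie algebras generated by $L$, and each of its subvarieties, is defined by the trivial identities of $L$ together with finitely many others.

More generally, this holds if $L$ has finite support and satisfies all ordinary identities of some finite-dimensional Lie algebra.
\end{theorem}

Recall that a \emph{Malcev algebra} is an anticommutative algebra satisfying $J(x,y,xz)=J(x,y,z)x$, where $J(x,y,z)=(xy)z+(yz)x+(zx)y$. Malcev algebras and Lie triple systems are the tangent structures of Moufang loops and of symmetric spaces, respectively.

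\begin{theorem}\label{malcevthm}
Let $B$ be a finite-dimensional Malcev algebra, Lie triple system or Jordan pair over $k$. Then the variety generated by $B$ has the Specht property. In particular, the identities of $B$ have a finite basis.
\end{theorem}

\subsection{Coloured $T$-spaces}\label{colsec}
Let $U(X)$ be the unital associative $k$-algebra of formal operators generated by $\Gamma$ and the $\ad x$, for $x\in X$. It is spanned by the products $\ad(\gamma_1x_1)\cdots\ad(\gamma_mx_m)\gamma$ with $m\geq0$. A \emph{colouring} is a partition of $\mathbb X$ into finitely many infinite sets, called colours.

\begin{definition}
A \emph{coloured $T$-space} is a subspace of $F$ stable under every $\Gamma$-equivariant derivation which sends one variable $x$ to $ux'$ and kills the other variables, where $u\in U(\mathbb X)$ and $x'$ has the same colour as $x$.
\end{definition}

Every $T$-space is a coloured $T$-space, and a coloured $T$-space remains one when the colouring is refined. Taking $u=1$ shows that a coloured $T$-space is stable under linear substitutions within each colour. It is therefore multigraded, and determined by its multilinear elements.

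Here is the example which motivates the definition. Assign a $\Gamma$-stable ideal of a $\Gamma$-algebra to each colour. Then the polynomials which vanish when every variable ranges over its assigned ideal form a coloured $T$-space.

\begin{theorem}\label{colthm}
Let $k$ be algebraically closed, let $K\supseteq k$ be a field, and let $A$ be a finite-dimensional $\Gamma$-algebra over $K$. For every colouring, the coloured $T$-spaces containing $\Id(A)$ satisfy the ascending chain condition.
\end{theorem}

Here polynomials still have coefficients in $k$. The next example shows how the radical will be treated.

\begin{example}
Let $\Gamma$ be trivial, and let $A$ have basis $h,e,f,c$, with $c$ central and $[h,e]=e$, $[h,f]=-f$, $[e,f]=c$. Write $t(y)$ for the $h$-coordinate of $y$. The polynomial $g=[[x_1,x_2],[x_3,x_4]]$ takes central values, so $[y,g]$ vanishes on $A$. However, the derivation sending every $x_i$ to $[y,[y,x_i]]$ multiplies the function $g$ by $t(y)^2+(-t(y))^2$. This is the second power sum of the weights of $e$ and $f$.
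\end{example}

\section{Proof of Theorems \ref{accthm} and \ref{colthm}}\label{accpfsec}
Theorem \ref{accthm} follows from Theorem \ref{colthm} by extending scalars to $\bar k$. So assume that $k$ is algebraically closed. Extending $K$ does not change $\Id(A)$, so assume the same of $K$.

Let $\fr$ be the solvable radical of $A$. We argue by induction on $\dim_K A/\fr$, which we call the \emph{Levi dimension}, for all fields $K$ and all colourings at once. The argument includes the base case $A=\fr$.

A chain $V_1\subseteq V_2\subseteq\cdots$ stabilizes as soon as the chains $V_s+J$ and $V_s\cap J$ do, for some subspace $J$. Hence the induction hypothesis gives the following statement.
\begin{itemize}
\item[$(*)$] If $J=\bigcap_i\Id(A_i)$ for finitely many finite-dimensional $\Gamma$-algebras $A_i$ of smaller Levi dimension, over extension fields of $k$, then $V_s+J$ stabilizes for every ascending chain $V_s$ of coloured $T$-spaces.
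\end{itemize}
An empty intersection is understood to be $F$.

\subsection{The structure of $A$}
We use Mostow's theorem \cite{Mos}: a finite group of automorphisms of a finite-dimensional Lie algebra in characteristic zero preserves a Levi subalgebra, and, if the algebra is solvable, a Cartan subalgebra.

Choose a $\Gamma$-stable Levi subalgebra $\fs=\fs_1\oplus\cdots\oplus\fs_r$, where the $\fs_l$ are its minimal $\Gamma$-stable ideals. There is a $\Gamma$-stable $k$-form $\fs^0=\bigoplus\fs_l^0$ of $\fs$. Indeed, $\fs$ is defined over $k$, and the conjugacy classes of homomorphisms $\Gamma\to\operatorname{Aut}\fs$ are open by \cite{Wei}, so each has a $k$-point.

Let $G$ be the identity component of the group of $\Gamma$-fixed points in the simply connected $k$-group with Lie algebra $\fs^0$. The Killing form of $\fs^0$ is nondegenerate on $(\fs^0)^\Gamma$, so $G$ is reductive. It acts on $A$ by automorphisms commuting with $\Gamma$.

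Let $\fn$ be the nilradical of $A$, so that $[A,\fr]\subseteq\fn$. Choose a $\Gamma$-stable Cartan subalgebra $\fh$ of the centralizer of $\fs$ in $\fr$. Then $\fr=\fh+\fn$. Let $Z$ be a $\Gamma$-stable complement to $\fh\cap\fn$ in $\fh$, and let $A=\bigoplus_\lambda A^\lambda$ be the decomposition into generalized weight spaces of $\fh$. We have $\fs+Z\subseteq A^0$. The weights vanish on $\fh\cap\fn$, and we regard them as linear forms on $A$ which vanish on $\fs+\fn$.

Choose a maximal chain of $\Gamma$-stable ideals of $A$,
\[
\fn=\fn_1\supsetneq\fn_2\supsetneq\cdots\supsetneq\fn_{q+1}=0,
\]
and put $\fn_0=A$. Then $[\fn,\fn_j]\subseteq\fn_{j+1}$ for $0\leq j\leq q$. Since $Z$ is central modulo $\fn$, it acts diagonalizably on $\fn_j/\fn_{j+1}$ for $j\geq1$, and its weights there form a single $\Gamma$-orbit. Let $\lambda_j$ be one of them. By complete reducibility we may choose complements $\fn_j=E_j\oplus\fn_{j+1}$ which are stable under $\Gamma$ and $\fs$ and compatible with the weight decomposition. Thus
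\begin{equation}\label{decomp}
A=\fs\oplus Z\oplus E_1\oplus\cdots\oplus E_q,
\end{equation}
and every summand is stable under $\Gamma$ and $G$.

\subsection{Reduction to marked polynomials}
Put $[r]=\{1,\dots,r\}$. For $\sigma\subseteq[r]$ let $A_\sigma=\fr+\sum_{l\in\sigma}\fs_l$, a $\Gamma$-stable ideal of $A$. Put
\[
J=\bigcap_{l\in[r]}\Id(A_{[r]\setminus\{l\}}).
\]
By $(*)$, it suffices to treat chains lying between $\Id(A)$ and $J$.

Refine the colouring by splitting every colour into infinite subsets, one for each pair $(\sigma,l)$ with $\sigma\subseteq[r]$ and $l\in\sigma\cup\{0\}$. We call this pair the \emph{tag} of a variable, and we write $\sigma(x)$ for the first entry of the tag of $x$. A variable is \emph{ordinary} if $l=0$, and an \emph{$l$-marker} otherwise. A polynomial is \emph{marked} if each of its monomials contains exactly one occurrence of an $l$-marker, for every $l\in[r]$.

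For $m\in[r]$, let $J_m$ be the space of polynomials which vanish when each variable with tag $(\sigma,l)$ ranges over
\[
A_{\sigma\cup\{m+1,\dots,r\}}\quad\text{if }l\neq m,\qquad
A_{(\sigma\setminus\{m\})\cup\{m+1,\dots,r\}}\quad\text{if }l=m.
\]
For a coloured $T$-space $V$ put $V'=V\cap J_1\cap\cdots\cap J_r$. This is a coloured $T$-space for the refined colouring.

Fix a finite set $X$ containing $\dim_K A$ variables of each refined colour, and let $X_0\subseteq X$ be the set of its ordinary variables. Put
\[
Y=\prod_{x\in X}A_{\sigma(x)},\qquad \cO=K[Y],\qquad \cH=\cO\otimes_K A.
\]
Thus $\cH$ is the space of polynomial maps $Y\to A$. Let $M(V)\subseteq\cH$ be the $k$-space of maps defined by the marked polynomials in $V'\cap F(X)$.

\begin{lemma}\label{marklem}
Let $\Id(A)\subseteq V_1\subseteq V_2\subseteq J$ be coloured $T$-spaces for the original colouring. If $M(V_1)=M(V_2)$, then $V_1=V_2$.
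\end{lemma}

\begin{proof}
Consider all marked polynomials in $V_i'$ as functions of arguments $x\in A_{\sigma(x)}$, for $x\in\mathbb X$. These functions form a polynomial representation of the product of the general linear groups of the refined colours. By the Cauchy formula, the Young diagrams which occur have at most $\dim_K A$ rows. So the representation is generated by highest weight vectors involving only $X$. The hypothesis therefore implies that the marked polynomials of $V_1'$ and of $V_2'$ define the same functions, in any number of variables.

Let $f(x_1,\dots,x_n)\in J$ be multilinear. For $\bp\in\{1,\dots,n+1\}^r$ put $\sigma_\bp(i)=\{l:p_l\leq i\}$, and let $\res_\bp f$ be the restriction of $f$ to $\prod_iA_{\sigma_\bp(i)}$. If $f\notin\Id(A)$, call the lexicographically largest $\bp$ with $\res_\bp f\neq0$ the \emph{index} of $f$.

The entries of the index are at most $n$, because $f\in J$. They are also distinct. Indeed, suppose that $p_l=p_m=i$ with $l\neq m$, and put $\sigma=\sigma_\bp(i)$. Then $A_\sigma=A_{\sigma\setminus\{l\}}+A_{\sigma\setminus\{m\}}$. Restricting $x_i$ to either summand increases an entry of $\bp$, so we would have $\res_\bp f=0$.

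Suppose that $V_1\neq V_2$. Among the multilinear elements of $V_2\setminus V_1$ in some fixed variables $x_1,\dots,x_n$, choose $f$ of least index $\bp$. Rename the variables within their original colours so that $x_i$ has tag $(\sigma_\bp(i),l)$ if $i=p_l$, and tag $(\sigma_\bp(i),0)$ if $i$ is not an entry of $\bp$. A multilinear polynomial $g$ in these variables is marked. It lies in $J_m$ exactly when
\[
\res_{(p_1,\dots,p_{m-1},\,p_m+1,\,1,\dots,1)}g=0.
\]
Together, these $r$ conditions say that $\res_{\bp'}g=0$ for all $\bp'$ lexicographically larger than $\bp$.

Hence $f\in V_2'$. By the first paragraph there is a multilinear $g\in V_1'$ with $\res_\bp g=\res_\bp f$. Then $f-g$ lies in $V_2\setminus V_1$ and has smaller index, a contradiction.
\end{proof}

\subsection{Traces}
Let $\cS\subseteq\cO$ be the polynomial ring over $k$ in the $\fs$-coordinates of the ordinary variables, taken with respect to a basis of $\fs^0$. The action on $A/A_{[r]\setminus\{l\}}\cong\fs_l$ defines a homomorphism
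\[
U(X_0)\longrightarrow\cS\otimes_k\End_k(\fs_l^0).
\]
Let $U_l$ be its image, and let $\cT_l\subseteq\cS^G$ be the $k$-algebra generated by the traces of the elements of $U_l$. Put
\[
\fc_l=\{c\in\cT_l:\ c\,\cT_l\cdot\mathrm{id}\subseteq U_l\},\qquad
\cT=\cT_1\cdots\cT_r,\qquad \fa=\fc_1\cdots\fc_r.
\]
Then $\fa$ is a homogeneous ideal of $\cT$. If $r=0$, we have $\fa=\cT=k$.

\begin{lemma}\label{tracelem}
\begin{enumerate}
\item[(i)] The algebra $\cT$ is finitely generated, and $\cS^G$ is a finite $\cT$-module.
\item[(ii)] Let $K'\supseteq K$ be a field. If the $\fs$-components of some $K'$-values of the ordinary variables generate $\fs\otimes_KK'$ as a $\Gamma$-algebra over $K'$, then $\fa$ does not vanish at these values.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a $k$-point of $\operatorname{Spec}\cS$ at which all homogeneous elements of $\cT$ of positive degree vanish. Let $\mathfrak u\subseteq\fs^0$ be the $\Gamma$-stable subalgebra generated by its entries. Then $\tr(\ad w)^m=0$ for all $w\in\mathfrak u$ and $m\geq1$, so $\mathfrak u$ consists of nilpotent elements.

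By the Borel--Tits theorem \cite{BT}, $\mathfrak u$ lies in the nilradical $\fp_+$ of a parabolic subalgebra $\fp$ which is stable under every automorphism preserving $\mathfrak u$. Consider the elements $h$ defining a $\mathbb Z$-grading of $\fs^0$ whose nonnegative part is $\fp$ and whose degree one part generates $\fp_+$. They form a coset of $\fp_+$. This coset is $\Gamma$-stable, so by averaging it contains an element $h\in\operatorname{Lie}G$.

The eigenvalues of $h$ on $\fp_+$ are positive. Hence every homogeneous $G$-invariant of positive degree vanishes at our point. By the Nullstellensatz and the graded Nakayama lemma, $\cS^G$ is finite over $\cT$. The Artin--Tate lemma then shows that $\cT$ is finitely generated.

(ii) Fix $l$, and let $d=\dim\fs_l$. By Burnside's theorem, $\Gamma$ and $\ad\fs_l^0$ generate $\End_k(\fs_l^0)$. So the values of $U_l$ at our point span the full matrix algebra over $K'$.

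There is a multilinear associative polynomial $g(a_1,\dots,a_{d^2};b_1,b_2,\dots)$, alternating in the $a_i$, whose values on $d\times d$ matrices are scalar and not all zero \cite{Raz}. Alternation gives
\[
\sum_i g(a_1,\dots,wa_i,\dots,a_{d^2};b)=d\,\tr(w)\,g(a;b).
\]
Thus the scalar values of $g$ on $U_l$ span an ideal of $\cT_l$ contained in $\fc_l$. By multilinearity, one of them is nonzero at our point. Now take the product over $l$.
\end{proof}

For $y\in X_0$ and $m\geq1$, let $\Delta_{y,m}$ be the $\Gamma$-equivariant derivation of $F(X)$ given by
\begin{equation}
x\longmapsto\sum_{\gamma\in\Gamma}(\ad\gamma y)^m x\qquad\text{for all }x\in X.
\end{equation}
The same formula defines a vector field on $Y$, so $\Delta_{y,m}$ acts compatibly on $\cO$ and $\cH$. It preserves $U_l$ and $\cT_l$. By the Leibniz rule it also preserves $\fc_l$ and $\fa$.

\begin{lemma}\label{stablelem}
For every coloured $T$-space $V$, the space $M(V)$ is stable under all $\Delta_{y,m}$ and under multiplication by $\fa$.
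\end{lemma}

\begin{proof}
The first assertion holds because $V'$ is a coloured $T$-space. For the second, let $c\in\fc_l$, and choose $u\in U(X_0)$ acting on $\fs_l$ as $c$. Let $f\in V'\cap F(X)$ be marked. As a function on $Y$, it is linear in the $l$-markers. Since $f\in J_l$, it depends on each $l$-marker $z$ only through the image of $z$ in $A_{\sigma(z)}/A_{\sigma(z)\setminus\{l\}}\cong\fs_l$. So the derivation which sends each $l$-marker $z$ to $uz$, and kills the other variables, multiplies this function by $c$.
\end{proof}

\subsection{Initial terms}
Use coordinates on $Y$ adapted to \eqref{decomp}. If a monomial has degree $n_j$ in the $E_j$-coordinates and degree $d$ in the $\fs$-coordinates, define its \emph{order} to be
\[
(n_q,\dots,n_1,-d)\in\mathbb Z^{q+1}.
\]
We compare orders lexicographically. The $Z$-coordinates have order zero.

Let $\cM\subseteq\cH$ be the $\cT$-span of the maps defined by all marked polynomials in $F(X)$. For $0\neq f\in\cM$, let $e$ be largest such that $f$ takes values in $\fn_e$, and let $\bar f\colon Y\to\fn_e/\fn_{e+1}$ be the induced map. The \emph{initial term} $\ini f$ is the component of $\bar f$ of highest order. Its \emph{type} is $(e,\bn)$, where $\bn=(n_1,\dots,n_q)$. A bracket with more than $q$ factors in $\fn$ vanishes, so only finitely many types occur. Put
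\begin{equation}
p^\bn_{y,m}=\sum_{j=1}^q n_j\sum_{\gamma\in\Gamma}\lambda_j(\gamma y)^m\ \in\ \cO.
\end{equation}

\begin{lemma}\label{deltalem}
If $f\in\cM$ and $\ini f$ has type $(e,\bn)$, then
\[
\Delta_{y,m}\bar f=p^\bn_{y,m}\cdot\ini f+(\text{terms of order lower than that of }\ini f).
\]
\end{lemma}

\begin{proof}
For $a\in\fn^\Gamma$, the derivation $\ad a$ of $A$ commutes with $\Gamma$. So the vector field $x\mapsto[a,x]$ on $Y$, which kills $\cT$, sends $f$ to $[a,f]$. It therefore kills $\bar f$. By $\cO$-linearity, the same is true when $a$ is a polynomial map $Y\to\fn^\Gamma$.

Write $z(x)$ and $v_j(x)$ for the components of $x$ in $Z$ and $E_j$. Denote by a dot the action of $Z$ on $E_j\cong\fn_j/\fn_{j+1}$. We take
\[
a=\sum_ja_j,\qquad a_j=\sum_{\gamma\in\Gamma}\gamma\bigl(z(y)^{m-1}\cdot v_j(y)\bigr).
\]
Then $\Delta_{y,m}\bar f=D\bar f$, where $D$ is the vector field
\[
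x\longmapsto\sum_\gamma(\ad\gamma y)^mx-[a,x].
\]
We compute $D$ on the coordinate functions.

All brackets lie in $\fs+\fn$, so $D$ kills the $Z$-coordinates. It sends an $\fs$-coordinate to a form of degree $m+1$ in the $\fs$-coordinates, which has lower order.

For the $E_j$-coordinates, expand all brackets according to \eqref{decomp}. A bracket has zero $E_j$-component if it has a factor in some $E_i$ with $i>j$. The same holds if it has one factor in $E_j$ and a further factor in $\fn$. So every term has order at most that of an $E_j$-coordinate, with equality only if one factor lies in $E_j$ and all the others lie in $Z$. Since $[Z,Z]\subseteq\fn$, the terms of this kind in $\sum_\gamma(\ad\gamma y)^mx$ add up to
\[
\sum_\gamma(\gamma z(y))^m\cdot v_j(x)-z(x)\cdot a_j
=\Bigl(\sum_\gamma\lambda_j(\gamma y)^m\Bigr)v_j(x)-z(x)\cdot a_j.
\]
The terms of this kind in $[a,x]$ add up to $-z(x)\cdot a_j$. Hence $D$ multiplies each $E_j$-coordinate by $\sum_\gamma\lambda_j(\gamma y)^m$, up to terms of lower order. The Leibniz rule finishes the proof.
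\end{proof}

Let $\cP_\bn$ be the $k$-algebra generated by the $p^\bn_{y,m}$, for $y\in X_0$ and $m\geq1$. By Newton's identities it is finitely generated. The next lemma says that these power sums, together with the traces, are enough to control all initial terms.

\begin{lemma}\label{finitelem}
For each type $(e,\bn)$ there is a finitely generated $\cP_\bn\otimes_k\cT$-module $\cB\subseteq\cO\otimes_K(\fn_e/\fn_{e+1})$ with the following property. If $j\geq0$, $f\in\cM\cap\fa^j\cH$, and $\ini f$ has type $(e,\bn)$, then $\ini f\in\fa^j\cB$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the $k$-span of the forms $\lambda_i\circ\gamma$ with $n_i>0$ and $\gamma\in\Gamma$. Let $\cQ$ be the $k$-algebra generated by the functions $\lambda(y)$, for $\lambda\in\Lambda$ and $y\in X_0$. For fixed $y$, the $p^\bn_{y,m}$ are the power sums of a finite list containing all these $\lambda_i(\gamma y)$. Hence $\cQ$ is finite over $\cP_\bn$.

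The subspace $A'=\bigoplus_{\lambda\in\Lambda}A^\lambda$ is a $\Gamma$-stable subalgebra. It contains $\fs$, $Z$, and every $E_i$ with $n_i>0$. So the part of multidegree $\bn$ of the map defined by a polynomial is determined by its restriction to arguments in $A'$.

Choose a composition series of the adjoint representation of $A'$. On each factor, $\fn\cap A'$ acts by zero, $Z$ acts by a weight in $\Lambda$, and $\fs$ acts by a representation defined over $k$. In a suitable basis, therefore, all the matrices $\ad(\gamma x)$ are block triangular, and the entries of their diagonal blocks are linear forms in $x$ belonging to $\Lambda+(\fs^0)^*$.

Now consider a marked monomial
\[
\ad(\gamma_1x_1)\cdots\ad(\gamma_{n-1}x_{n-1})\,\gamma_nx_n,\qquad x_i\in X.
\]
Each of its coordinates on $A'$ is a sum of products of $n$ linear forms, taken from a fixed finite list. In a nonzero product, fewer than $\dim A'$ forms are entries outside the diagonal blocks, one is a coordinate of $\gamma_nx_n$, and at most $r$ others involve a marker. All the remaining forms lie in $\cQ\cS$. It follows that the initial terms of type $(e,\bn)$ lie in one finitely generated $\cQ\cS$-module.

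Write $\cO\otimes_K(\fn_e/\fn_{e+1})=\cO'\otimes_k\cS$, where $\cO'$ consists of the maps not involving the $\fs$-coordinates of ordinary variables. The module just found lies in $\cW\otimes_k\cS$, where $\cW=\cQ W_0$ for some $G$-stable subspace $W_0\subseteq\cO'$ of finite dimension over $k$. Elements of $\cM$ are $G$-equivariant maps, and so are their initial terms. Thus the initial terms of type $(e,\bn)$ lie in
\[
\cB=(\cW\otimes_k\cS)^G.
\]
This is a quotient of $\cQ\otimes_k(W_0\otimes_k\cS)^G$. By Hilbert's finiteness theorem for covariants and Lemma \ref{tracelem}.(i), it is finite over $\cP_\bn\otimes_k\cT$.

Finally, suppose that $f\in\fa^j\cH$. Since $\fa$ is homogeneous, $\ini f\in\cO'\otimes_k\fa^j\cS$. Hence $\ini f$ lies in $(\cW\otimes_k\fa^j\cS)^G$. The Reynolds operator shows that this space equals $\fa^j\cB$.
\end{proof}

\subsection{An Artin--Rees property}
\begin{proposition}\label{arprop}
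Let $M_1\subseteq M_2\subseteq\cdots$ be subspaces of $\cM$, graded by total degree, and stable under $\fa$ and all $\Delta_{y,m}$. Then there are $s_0$ and $j_0$ such that
\[
M_s\cap\fa^{j_0}\cH\subseteq M_{s_0}\qquad\text{for all }s.
\]
\end{proposition}

\begin{proof}
Let $\cR=\bigoplus_{j\geq0}\fa^jt^j$ be the Rees algebra of $\fa\subseteq\cT$. Call a subspace
\[
N=\bigoplus_jN_jt^j\ \subseteq\ \bigoplus_j(\cM\cap\fa^j\cH)\,t^j
\]
\emph{admissible} if each $N_j$ is graded by total degree, and $N$ is stable under $\cR$ and all $\Delta_{y,m}$. We claim that admissible subspaces satisfy the ascending chain condition.

Fix a type $(e,\bn)$, and take the span of the elements $(\ini f)t^j$, where $f\in N_j$ is homogeneous and $\ini f$ has this type. By Lemma \ref{finitelem}, this span lies in $\bigoplus_j\fa^j\cB\,t^j$, a finite module over the noetherian ring $\cP_\bn\otimes_k\cR$. It is stable under $\cR$, since $\ini(cf)=c\ini f$ for nonzero homogeneous $c\in\cT$. It is stable under $\cP_\bn$ by Lemma \ref{deltalem}.

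There are finitely many types, so all these spans stabilize along an ascending chain. In a fixed total degree only finitely many orders occur. Subtracting initial terms therefore shows that two nested admissible subspaces with the same spans are equal. This proves the claim.

Apply the claim first to the chain $\bigoplus_j(\cT M_s\cap\fa^j\cH)t^j$. We obtain $s_0$ such that $\widehat M=\cT M_{s_0}$ contains every $M_s$. Next apply it to the $\cR$-submodules of $\bigoplus_j(\widehat M\cap\fa^j\cH)t^j$ generated by the components with $j<i$, for $i=1,2,\dots$. These are admissible. So for some $j_0$ the components with $j<j_0$ generate, and hence
\[
\widehat M\cap\fa^{j_0}\cH\ \subseteq\ \fa\widehat M=\fa M_{s_0}\ \subseteq\ M_{s_0}.\qedhere
\]
\end{proof}

\subsection{Completion of the induction}
\begin{lemma}\label{testlem}
For every $j$ there are finitely many finite-dimensional $\Gamma$-algebras $A_i$ over fields $K_i\supseteq K$, each of Levi dimension less than $\dim\fs$, with the following property. Every marked polynomial in $F(X)\cap\bigcap_i\Id(A_i)$ defines an element of $\fa^j\cH$.
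\end{lemma}

\begin{proof}
Let $\cO_0\subseteq\cO$ be the ring of functions of the ordinary variables. By primary decomposition, $\cO_0/\fa^j\cO_0$ embeds in a finite, possibly empty, product of artinian local $K$-algebras $R_i$. By Cohen's theorem, each $R_i$ has a coefficient field $K_i\supseteq K$, and it is finite-dimensional over $K_i$. The homomorphism $\cO_0\to R_i$ assigns to each $x\in X_0$ a value $\tilde x\in A\otimes_KR_i$. Let $A_i$ be the $\Gamma$-stable $K_i$-subalgebra of
\[
A\otimes_KR_i[\epsilon_1,\dots,\epsilon_r]/(\epsilon_1^2,\dots,\epsilon_r^2)
\]
generated by the elements $\tilde x$ and the subspaces $\epsilon_lA$.

Reduction modulo the maximal ideal and modulo $\fr$ is a homomorphism $A_i\to\fs\otimes_KK_i$ with solvable kernel. Its image is generated by a point at which $\fa$ vanishes. By Lemma \ref{tracelem}.(ii), the image is a proper subalgebra. So $A_i$ has smaller Levi dimension.

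Let $f\in F(X)$ be a marked identity of all the $A_i$. Substitute $\tilde x$ for each ordinary variable $x$, and $\epsilon_lb_z$ for each $l$-marker $z$, where $b_z\in A_{\sigma(z)}$ is arbitrary. The result is $\epsilon_1\cdots\epsilon_rf(\tilde x;b)$, so $f(\tilde x;b)=0$ for every $i$. Thus the coefficients of $f$, viewed as a function of the markers, lie in $\fa^j\cO_0\otimes_K A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{colthm}]
Let $V_s$ be an ascending chain of coloured $T$-spaces between $\Id(A)$ and $J$, and put $M_s=M(V_s)$. By Lemma \ref{stablelem} and Proposition \ref{arprop}, the chain $M_s\cap\fa^{j_0}\cH$ stabilizes for some $j_0$.

Take the algebras $A_i$ of Lemma \ref{testlem} for $j=j_0$. By $(*)$, applied to the refined colouring, the chain $V_s'+\bigcap_i\Id(A_i)$ stabilizes. All these spaces are multigraded, so we may pass to their marked components in $F(X)$. We conclude that $M_s+\fa^{j_0}\cH$ stabilizes.

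Hence $M_s$ stabilizes, and by Lemma \ref{marklem} so does $V_s$.
\end{proof}

\section{Proof of Theorems \ref{basisthm}, \ref{gradedthm} and \ref{malcevthm}}\label{apppfsec}
We use the following case of Iltyakov's theorem \cite{Ilt}: the ordinary identities of a finite-dimensional Lie algebra $\fg$ over $k$ follow from finitely many multilinear ones. Extension of scalars does not affect the existence of a finite basis, so we assume that $k$ is algebraically closed.

\subsection{Proof of Theorem \ref{basisthm}}
Suppose that $L$ satisfies the identities of $\fg$, and let $J_\fg\subseteq F$ be the $T$-ideal generated by them. It is finitely generated by Iltyakov's theorem. The quotient $F/J_\fg$ is the relatively free Lie algebra of the variety of $\fg$ on the set $\Gamma\times\mathbb X$. Hence
\[
J_\fg=\Id(\Map(\Gamma,\fg)),
\]
where $\Gamma$ acts on the finite-dimensional Lie algebra $\Map(\Gamma,\fg)$ by translations. By Theorem \ref{accthm}, every $T$-ideal containing $J_\fg$ is generated by $J_\fg$ and finitely many further elements. Since $\Id(L)\supseteq J_\fg$, the theorem follows. \qed

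The two remaining theorems use the following consequence.

\begin{lemma}\label{translem}
Let $\mathcal V$ be a variety of algebras, possibly graded, with multilinear operations. Suppose given finitely many finite groups $\Gamma_i$, and for each $B\in\mathcal V$ a $\Gamma_i$-algebra $\cL_i(B)$, such that:
\begin{enumerate}
\item[(a)] all $\cL_i(B)$ satisfy the ordinary identities of one finite-dimensional Lie algebra $\fg$;
\item[(b)] for each multilinear polynomial $f$ which is not an identity of $\mathcal V$, there are $i$ and a $\Gamma_i$-polynomial $f^*$ such that, for all $B\in\mathcal V$, the algebra $B$ satisfies $f$ if and only if $\cL_i(B)$ satisfies $f^*$.
\end{enumerate}
Then every subvariety of $\mathcal V$ is defined within $\mathcal V$ by finitely many identities.
\end{lemma}

\begin{proof}
To a subvariety $\mathcal V'$ attach the $T$-ideals $\bigcap_{B\in\mathcal V'}\Id(\cL_i(B))$. They contain $J_\fg$ by (a), and they determine $\mathcal V'$ by (b). By Theorem \ref{accthm}, subvarieties of $\mathcal V$ therefore satisfy the descending chain condition.
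\end{proof}

\subsection{Proof of Theorem \ref{gradedthm}}
Let $L$ have finite support $\Sigma\subseteq H$ and satisfy the identities of $\fg$. Let $\mathcal V$ be the variety of $H$-graded Lie algebras with support in $\Sigma$ which satisfy the identities of $\fg$. It is defined by the trivial identities of $L$ and finitely many others, namely a finite multilinear basis for $\fg$ with degrees in $\Sigma$ assigned to the variables in all ways. It remains to verify the hypotheses of Lemma \ref{translem}.

If a Lie monomial in homogeneous elements is nonzero, then their degrees commute pairwise \cite{PRZ}. We recall the proof. For two factors this follows from anticommutativity. In general it suffices to consider a nonzero left-normed monomial $[x_1,\dots,x_n]$, with degrees $h_1,\dots,h_n$. By induction, $h_1,\dots,h_{n-1}$ commute. Since $\ad x_n$ is a derivation, some $[x_1,\dots,[x_i,x_n],\dots,x_{n-1}]$ is nonzero. So $h_n$ commutes with $h_i$, and $h_ih_n$ commutes with the other $h_j$. The assertion follows.

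Let $H_i$ run through the finitely many abelian subgroups generated by subsets of $\Sigma$. Choose a finite quotient of $H_i$ into which $\Sigma\cap H_i$ injects, and let $\Gamma_i$ be its character group. For $B\in\mathcal V$, the group $\Gamma_i$ acts on
\[
\cL_i(B)=\bigoplus_{h\in H_i}B_h.
\]
For $h\in\Sigma\cap H_i$, the projection onto $B_h$ is given by an idempotent $e_h\in k\Gamma_i$ independent of $B$.

Condition (a) is clear. If a multilinear graded polynomial $f$ is not an identity of $\mathcal V$, then the degrees of its variables lie in one of the sets $\Sigma\cap H_i$. Replacing each $x^{(h)}$ by $e_hx$ gives the polynomial $f^*$ required in (b). \qed

\subsection{Proof of Theorem \ref{malcevthm}}
In each of the three cases we give a finite group $\Gamma$ and, for every algebra $C$ of the given kind, a $\Gamma$-algebra $\cL(C)$ with the following properties.
\begin{enumerate}
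\item[(1)] If $C$ is finite-dimensional, so is $\cL(C)$.
\item[(2)] The space $C$ (each of its two components, for a pair) is the image in $\cL(C)$ of a fixed idempotent of $k\Gamma$, and its operations are given by fixed $\Gamma$-polynomials.
\item[(3)] For every multilinear Lie polynomial $g$, the condition that $\cL(C)$ satisfy $g$ is equivalent to a finite set of identities for $C$, depending only on $g$.
\end{enumerate}
This suffices. Indeed, put $\fg=\cL(B)$, and let $\mathcal V$ consist of those $C$ for which $\cL(C)$ satisfies the ordinary identities of $\fg$. By (1), (3) and Iltyakov's theorem, $\mathcal V$ is a finitely based variety containing $B$. By (2), Lemma \ref{translem} applies to it.

\subsubsection{Lie triple systems and Jordan pairs}
For a Lie triple system take the standard embedding $\cL(C)=\operatorname{Inn}(C)\oplus C$, with $\Gamma=\mathbb Z/2$. For a Jordan pair take the Tits--Kantor--Koecher algebra $C^-\oplus\operatorname{Inn}(C)\oplus C^+$, with $\Gamma=\mathbb Z/3$ acting through the grading. Here $\operatorname{Inn}(C)$ is the algebra of inner derivations. Properties (1) and (2) are part of these constructions.

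For (3), note that $\cL(C)$ is spanned by elements of $C$ and brackets of two such elements. The component in $C$ of a Lie monomial in elements of $C$ is a polynomial in the operations of $C$, independent of $C$. Finally, an element of $\operatorname{Inn}(C)$ vanishes exactly when its brackets with all elements of $C$ vanish.

\subsubsection{Malcev algebras}
We use the relation with triality, due to Mikheev \cite{Mik}, in the form given in \cite{PS} and \cite[Remark 4.7]{EO}. Let $\widetilde\cL(C)$ be the Lie algebra generated by symbols $\lambda_a,\rho_a$, linear in $a\in C$, with relations
\[
[\lambda_a,\lambda_b]=\lambda_{ab}-2[\lambda_a,\rho_b],\qquad
[\rho_a,\rho_b]=-\rho_{ab}-2[\lambda_a,\rho_b],\qquad
[\lambda_a,\rho_b]=[\rho_a,\lambda_b].
\]
The group $\Gamma=S_3$ acts on it by
\[
\tau\colon\lambda_a\mapsto-\rho_a,\ \ \rho_a\mapsto-\lambda_a;\qquad
\varphi\colon\lambda_a\mapsto-\lambda_a-\rho_a,\ \ \rho_a\mapsto\lambda_a.
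\]
Put $T_a=\lambda_a+\rho_a$. P\'erez-Izquierdo and Shestakov \cite[\S3]{PS} proved that the map $a\mapsto T_a$ is injective. Put also
\[
N_a=\lambda_a-\rho_a=(\varphi-\varphi^2)T_a,\qquad D_{a,b}=N_{ab}-3[\lambda_a,\rho_b].
\]
The relations show that $D_{a,b}$ is fixed by $S_3$, and that
\begin{equation}\label{malcevrel}
[N_a,T_b]=T_{ab},\qquad [N_a,N_b]=2D_{a,b}-N_{ab},\qquad 3[T_a,T_b]=2D_{a,b}+N_{ab}.
\end{equation}
Hence $[D_{a,b},T_c]=T_{c'}$, where $2c'=(ab)c+a(bc)-b(ac)$. Applying $\varphi-\varphi^2$ gives $[D_{a,b},N_c]=N_{c'}$. It follows that
\[
\widetilde\cL(C)=T_C\oplus N_C\oplus\mathcal D,
\]
where $\mathcal D$ is the span of the $D_{a,b}$. The elements of $\mathcal D$ which commute with $T_C$ form a central $S_3$-stable ideal. Let $\cL(C)$ be the quotient by this ideal.

Property (1) is now clear. Property (2) follows from \eqref{malcevrel}, because $T_C$ is the image of $\theta=\frac12(1-\tau)$.

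For (3), observe that $\cL(C)$ is spanned by the elements $T_a$, $N_a$ and $[N_a,N_b]$. If $w$ is a Lie polynomial in such elements, then $\theta w=T_{p}$ for a Malcev polynomial $p$ in their subscripts. This polynomial is independent of $C$, as one sees by computing in $\widetilde\cL$ of a free Malcev algebra. Finally, $\theta\varphi N_b=-\frac32T_b$. So an element $w\in\cL(C)$ vanishes if and only if
\[
\theta w=0,\qquad\theta\varphi w=0,\qquad\theta[w,T_c]=0\ \text{ for all }c\in C.
\]
Apply these three conditions to the finitely many ways of substituting spanning elements into $g$. This gives the finite set of identities required in (3). \qed

\end{document}
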